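\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{KapT}{Kapranov's Theorem}
\newtheorem*{FT}{Functoriality of Tropicalization}
\newtheorem*{KroT}{Kronecker's Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\A{\mathcal{A}}
\def\adele{\A_{\mathbb{A}}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Adelic amoebas and edges]{Adelic amoebas and edges of Newton polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Payne's theorem on subvarieties of tori whose adelic amoebas miss an open halfspace. Over number fields, the original proof depends on Zhang's theorem on torsion points. We use instead the argument principle and Kronecker's theorem on roots of unity, applied along a single edge of a Newton polytope.
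\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field or the function field of a curve. A subvariety $X$ of a torus over $K$ has an amoeba $\A_p(X)$ at each place $p$, and together these form the adelic amoeba $\adele(X)$. Einsiedler, Kapranov, and Lind introduced this set in connection with algebraic dynamical systems. They showed that the adelic amoeba of a hypersurface can miss an open half line only if zero belongs to every $\A_p(X)$, and they proposed an extension to higher codimension \cite[Section~2.3]{EKL}. Payne found counterexamples to their conjecture and proved a corrected statement, which is stronger even for hypersurfaces \cite{Payne}. The purpose of this note is to give a simpler proof of his theorem.

Let $T$ be a split torus, with lattice of one parameter subgroups $N$. Consider an open halfspace $H = \partial H + \R_{>0} \cdot v_0$ in $N_\R = N \otimes \R$, where $\partial H$ is a rational linear subspace and $v_0$ is any real vector outside $\partial H$. The lattice $\partial H \cap N$ determines a subtorus $T_{\partial H}$. Write $\varphi : T \rightarrow T/T_{\partial H}$ for the quotient map and $X'$ for the Zariski closure of $\varphi(X)$.

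\begin{theorem}[{\cite[Theorem~1.1]{Payne}}] \label{main}
Suppose $X$ is a subvariety of $T$ over $K$ and $H \cap \adele(X)$ is empty. Then one of the following holds.
\begin{enumerate}
\item The codimension of $X'$ is at least two.
\item The field $K$ is a function field $k(C)$, and $X'$ is defined over $k$.
\item The field $K$ is a number field, and $X'$ is a torsion translate of a subtorus.
\end{enumerate}
\end{theorem}

\noindent The difficulty lies in the number field case. There Payne moves the half line given by the image of $H$ to a rational one, uses intersection numbers on a toric compactification to produce many torsion points on $X'$, and applies Zhang's theorem on the Zariski closure of a set of torsion points \cite{Zhang}, for which see also \cite{Laurent, BZ}. Since archimedean amoebas need not surject under projections, he also needs a density lemma to pass from $X$ to $X'$ \cite[Lemma~5.2]{Payne}.

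We replace all four of these steps by one count of the roots of a polynomial in the unit disc (Lemma~\ref{edge}). The nonarchimedean places give $X'$ an equation $f$ with integral coefficients and with constant term $1$ at a vertex of the Newton polytope. In suitable coordinates, the terms along an edge at this vertex form a polynomial $g(x_1)$. The count shows that a complex root $\zeta$ of $g$ with $|\zeta| \leq 1$ must lie on the unit circle, and that $x_1 - \zeta$ then divides $f$. Kronecker's theorem finishes the proof. Beyond textbook algebra and complex analysis, we quote only the two basic facts about tropicalization in Section~\ref{prelim}, both of which the original proof also uses.

Our treatment of the nonarchimedean places, and hence of function fields, is Payne's, and is included for completeness. Counting roots along one parameter subgroups is the idea behind the order map of Forsberg, Passare, and Tsikh \cite{FPT}. Lemma~\ref{edge} adapts a familiar consequence of Hurwitz's theorem, that specializing a variable of a stable polynomial to a boundary value gives either a stable polynomial or zero \cite{Wagner}. Its conclusion is close to Smyth's theorem that a complex polynomial with Mahler measure one and vertex coefficients of modulus one factors into binomials and a monomial \cite{Smyth}. That theorem implies the several variable Kronecker theorem \cite{Boyd}, which Hajli has recently approached through amoebas and Ronkin functions \cite{Hajli}. None of these results is assumed here.

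The simplest instance of the root count is the following.

\begin{example}
Let $X \subset \G_m^2$ be the line over $\Q$ with equation $f = 1 - x_1 + x_2$. No nonarchimedean amoeba of $X$ meets $\R_{>0} \cdot (1,1)$. The edge polynomial $1 - x_1$ has the root $1$, but does not divide $f$. Accordingly, the polynomial $t \mapsto f(e^{-s}, te^{-s})$ has a root $t = 1 - e^s$ that starts at the origin when $s = 0$ and escapes to infinity as $s$ grows. It crosses the unit circle at $s = \log 2$. This produces the point $(1/2, -1/2)$ of $X$, so the archimedean amoeba meets the half line.
\end{example}

\section{Preliminaries} \label{prelim}

Subvarieties are closed, reduced, and geometrically irreducible; see Remark~\ref{irreducible} for those that are only irreducible over $K$. When $K = k(C)$, the curve $C$ is smooth, projective, and geometrically connected over $k$, and the places of $K$ are its closed points.

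For a place $p$, let $\overline K_p$ be an algebraic closure of the completion of $K$, with absolute value $|\ |_p$. In coordinates $T \cong \G_m^n$, a point $x \in T(\overline K_p)$ determines the vector $-\log|x|_p \in \R^n$ with entries $-\log|x_i|_p$. The amoeba $\A_p(X)$ is the closure of the set of these vectors for $x \in X(\overline K_p)$, and $\adele(X) = \bigcup_p \A_p(X)$. Since $H$ is stable under positive scaling, the normalization of $|\ |_p$ plays no role.

In the next two statements $p$ is nonarchimedean, and $\nu_p = -\log|\ |_p$.

\begin{KapT} \cite[Theorem~2.1.1]{EKL}
If $X$ is the hypersurface with equation $\sum a_u x^u$, then $\A_p(X)$ consists of those $v \in \R^n$ for which the minimum of $\nu_p(a_u) + \<u, v\>$ is attained by at least two exponents $u$.
\end{KapT}

\begin{FT} \cite[Corollary~3.2.13]{MS}
Let $\varphi$ be a homomorphism of tori, with induced map $\phi$ on real spaces of one parameter subgroups, and let $X'$ be the Zariski closure of $\varphi(X)$. Then $\A_p(X') = \phi(\A_p(X))$.
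\end{FT}

\section{Hypersurfaces over function fields}

In this section and the next, $X$ is a hypersurface in $\G_m^n$ and $v$ is a nonzero vector in $\R^n$, not necessarily rational. The first lemma holds over number fields as well; compare \cite[Lemma~3.1]{Payne}.

\begin{lemma} \label{integral}
Suppose $\R_{>0} \cdot v$ misses $\A_p(X)$ for all nonarchimedean $p$. Then $X$ has an equation
\begin{equation} \label{normal form}
f = 1 + \sum_{u \in U} a_u x^u, \qquad a_u \neq 0 \mbox{ and } \<u, v\> > 0 \mbox{ for all } u \in U,
\end{equation}
with $U$ finite and nonempty, such that $\nu_p(a_u) \geq 0$ for all $u \in U$ and all nonarchimedean $p$.
\end{lemma}

\begin{proof}
Take any equation for $X$, and a nonarchimedean place at which all of its nonzero coefficients are units. Kapranov's Theorem at this place shows that a unique exponent $u$ minimizes $\<u, v\>$. Dividing by the corresponding term gives (\ref{normal form}).

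Now let $p$ be any nonarchimedean place. The continuous function
\[
\psi(c) = \min_{u \in U} \big( \nu_p(a_u) + c \<u, v\> \big)
\]
is positive for large $c$. It has no zero with $c > 0$, since a tie with the constant term of $f$ would put $cv$ in $\A_p(X)$. Therefore $\psi(0) \geq 0$.
\end{proof}

\begin{proposition} \label{ff}
If $K = k(C)$ and $\R_{>0} \cdot v$ misses $\adele(X)$, then $X$ is defined over $k$.
\end{proposition}

\begin{proof}
The coefficients $a_u$ in Lemma~\ref{integral} are regular on all of $C$, so they are constant.
\end{proof}

\section{Hypersurfaces over number fields}

Over a number field, Lemma~\ref{integral} says that the $a_u$ are algebraic integers. We will combine this with the following classical fact.

\begin{KroT} \cite{Kronecker}
A nonzero algebraic integer whose conjugates in $\C$ all have absolute value at most one is a root of unity.
\end{KroT}

Let $f$ be of the form (\ref{normal form}). Its Newton polytope $Q$, the convex hull of $U \cup \{0\}$, has positive dimension and has a vertex at zero. Fix an edge $E$ of $Q$ at this vertex, with $E = Q$ if $Q$ is a segment. After a monomial change of coordinates, we may assume that $E$ lies along the positive first coordinate axis. Then $v_1 > 0$, and the terms of $f$ with exponents in $E$ add up to a nonconstant polynomial $g(x_1)$ with $g(0) = 1$.

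The next lemma allows an exceptional set $Z$, which will later account for the points of $X'$ that are not in $\varphi(X)$.

\begin{lemma} \label{edge}
Let $f$ and $g$ be as above, with complex coefficients. Let $Z \subset (\C^*)^n$ be a Zariski closed set of codimension at least two, possibly empty, that contains every zero $x$ of $f$ with $-\log|x| \in \R_{>0} \cdot v$. If $\zeta$ is a root of $g$ with $|\zeta| \leq 1$, then $f$ vanishes on $Y = \{ x_1 = \zeta \}$, and $|\zeta| = 1$.
\end{lemma}

\begin{proof}
Write $|\zeta| = e^{-cv_1}$ with $c \geq 0$, and let $S = \{ x : -\log|x| = cv \}$, a product of $n$ circles. A product of infinite subsets of $\C^*$ is Zariski dense in the corresponding torus, so $Y \cap S$ is Zariski dense in $Y$. Suppose that $f$ does not vanish on $Y$, and choose $x \in Y \cap S$ with $f(x) \neq 0$.

Since $E$ is a face of $Q$ containing zero, there is $w \in \Z^n$ such that $\<u, w\> \geq 0$ for $u \in Q$, with equality exactly on $E$. Write $t^w = (t^{w_1}, \ldots, t^{w_n})$. For each $y \in (\C^*)^n$,
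\[
P_y(t) = f(y t^w) = 1 + \sum_{u \in U} a_u y^u t^{\<u, w\>}
\]
is a polynomial in $t$, with $P_y(0) = g(y_1)$ and $P_y(1) = f(y)$. In particular, $P_x$ is a nonzero polynomial that vanishes at the origin. By Rouch\'e's theorem, there is an open neighborhood $W$ of $x$ such that $P_y$ has a root in the open unit disc for all $y \in W$.

We now choose a path from $W$ to infinity. The set $\{ z t^w : z \in Z,\ t \in \C^* \}$ has dimension less than $n$, so some nonzero Laurent polynomial $h$ vanishes on it. Since $W \cap S$ contains a product of arcs, it contains a point $y$ with $h(y) \neq 0$. The entire function $\lambda \mapsto h(y e^{-\lambda v})$, with the exponential taken coordinatewise, is then nonzero at the origin and has only countably many zeros. Hence there is a real number $\beta$ such that $h$ does not vanish anywhere on the path
\[
y(s) = y \, e^{-s(1 + i\beta) v}, \qquad s \geq 0.
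\]

For $s > 0$ and $|t| = 1$, the point $y(s) t^w$ lies outside $Z$, because $h(y(s)) \neq 0$, and its image under $-\log|\ |$ is $(c+s)v$. By hypothesis, it is not a zero of $f$. So $P_{y(s)}$ has no roots on the unit circle, and by the argument principle its number of roots in the open unit disc is the same for all $s > 0$. This number is positive for small $s$, since then $y(s) \in W$. It is zero for large $s$, since $|y(s)^u| = e^{-(c+s)\<u, v\>}$ tends to zero for each $u \in U$, and so $P_{y(s)}$ tends to $1$ uniformly on the disc. This contradiction shows that $f$ vanishes on $Y$.

Finally, if $c > 0$, then the hypothesis gives $Y \cap S \subset Z$, and hence $Y \subset Z$. This is impossible because $Y$ has codimension one. Therefore $c = 0$ and $|\zeta| = 1$.
\end{proof}

\begin{proposition} \label{nf}
Let $K$ be a number field, and let $Z$ be a proper closed subset of the hypersurface $X$. Suppose that $\R_{>0} \cdot v$ misses $\A_p(X)$ for all nonarchimedean $p$, and misses the image of $(X \smallsetminus Z)(\overline K_p)$ under $-\log|\ |_p$ for all archimedean $p$. Then $X$ is a torsion translate of a subtorus.
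\end{proposition}

\begin{proof}
Take $f$ from Lemma~\ref{integral}, choose coordinates and $g$ as above, and let $\zeta \in \overline K$ be a root of $g$. The coefficients of $g$ are algebraic integers and $g(0) = 1$, so $\zeta^{-1}$ is an algebraic integer. Each embedding $\sigma : \overline K \rightarrow \C$ induces an archimedean place of $K$, so Lemma~\ref{edge} applies to the images of $f$ and $Z$ under $\sigma$, and shows that $|\sigma(\zeta)| \geq 1$. By Kronecker's Theorem for $\zeta^{-1}$, it follows that $\zeta$ is a root of unity.

Now $|\sigma(\zeta)| = 1$, so Lemma~\ref{edge} also shows that $X$ contains $\{ x_1 = \zeta \}$. Since $X$ is a geometrically irreducible hypersurface, the two are equal. Thus $X$ is the translate of the subtorus $\{ x_1 = 1 \}$ by the torsion point $(\zeta, 1, \ldots, 1)$.
\end{proof}

\section{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{main}]
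Identify $T/T_{\partial H}$ with $\G_m^n$, let $\phi : N_\R \rightarrow \R^n$ be the linear map induced by $\varphi$, and put $v = \phi(v_0)$. The kernel of $\phi$ is $\partial H$, so $v \neq 0$ and
\[
H = \phi^{-1}(\R_{>0} \cdot v).
\]
By functoriality of tropicalization, $\R_{>0} \cdot v$ misses $\A_p(X')$ for every nonarchimedean $p$. In particular, $X'$ is not all of $\G_m^n$. So either the first alternative holds or $X'$ is a hypersurface, as we now assume. If $K$ is a function field, then all places are nonarchimedean, and Proposition~\ref{ff} gives the second alternative.

Suppose $K$ is a number field. By Chevalley's theorem on constructible images, $\varphi(X)$ contains $X' \smallsetminus Z$ for some proper closed subset $Z$ of $X'$. At an archimedean place $p$, every point of $(X' \smallsetminus Z)(\overline K_p)$ is therefore of the form $\varphi(x)$ with $x \in X(\overline K_p)$. Since $-\log|x|_p$ is not in $H$, the vector $-\log|\varphi(x)|_p = \phi(-\log|x|_p)$ is not in $\R_{>0} \cdot v$. Proposition~\ref{nf}, applied to $X'$ and $Z$, gives the third alternative.
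\end{proof}

\begin{remark} \label{irreducible}
Geometric irreducibility was needed only at the end of the proof of Proposition~\ref{nf}. If $X$ is merely irreducible over $K$, the same argument proves Theorem~\ref{main} with the third alternative read as saying that $X'$ is the union of the Galois conjugates of a torsion translate of a subtorus. The hypersurface $1 + x_1 + x_1^2 = 0$ over $\Q$ shows that this reading is necessary.
\end{remark}

\end{document}
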